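\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sX}{\mathscr X}
\newcommand{\lam}{\lambda}\newcommand{\ve}{\varepsilon}
\newcommand{\Ups}{\Upsilon}\newcommand{\ol}{\overline}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\ $\Box$\par\medskip}

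\begin{document}

\begin{center}
{\bf\Large A Sharp Rabinowitz Alternative for Semiflows\\[1ex] and Nonlinear Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.} We study the global bifurcation of bounded orbits from an equilibrium $\theta$ of a family of asymptotically compact local semiflows. Zhou and Li showed that the branch issuing from a point where the Conley index of $\theta$ jumps is unbounded or reaches a second bifurcation point, provided that all bifurcation values are isolated and that the index is a sphere at all other values. They left the general case open, and we settle it. The alternative holds with neither hypothesis whenever the phase space is an ANR near $\theta$, in particular on every Banach space. It fails on a certain two-dimensional locally compact space. Moreover, the positive result holds for a smaller branch, made of continua which touch the trivial solutions only at bifurcation points.

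For the equation $u_t+Au=f_\lam(u)$ with a dense set of hyperbolic parameters, we determine exactly which linearizations force an unbounded branch. The condition is that no value of the Morse index is taken on both sides of the bifurcation value.

\medskip
\noindent{\bf Keywords:} Local semiflow, global dynamic bifurcation, Conley index, absolute neighborhood retract, Morse index.

\smallskip
\noindent{\bf 2020 MSC:} 37B30, 37G10, 37L10, 35B32.
\par}

\section{Introduction}

The theorem of Rabinowitz \cite{Rab} states that, at a crossing of odd multiplicity, a continuum of nontrivial equilibria leaves the trivial branch and is either unbounded or returns at a different critical value. At an even crossing no equilibrium need bifurcate, although some results survive under additional conditions \cite{LW2}. A change of the Conley index still produces bounded orbits, and it is natural to ask for a global theorem about them. Results of this kind go back to Bartsch \cite{Bar}, Izydorek and Rybicki \cite{IR} and Ward \cite{Ward}. Li and Wang \cite{LW} obtained one for the equation
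\begin{equation}\label{e:1}
u_t+Au=f_\lam(u),
\end{equation}
where $A$ is sectorial with compact resolvent.

Our starting point is the work of Zhou and Li \cite{ZL}. Let $\Phi_\lam$ ($\lam\in\R$) be asymptotically compact local semiflows on a complete metric space $X$ with a common equilibrium $\theta$. Let $\Ups$ be the set of bifurcation values, and let $h(\lam)$ be the Conley index of $\theta$ for $\lam\notin\Ups$. An isolated point $\lam_0$ of $\Ups$ is {\em essential} if $h$ jumps there. Zhou and Li attach to $(\theta,\lam_0)$ a global branch $\Gamma$ and show that, if $\Gamma$ is bounded, it meets the trivial line $\{\theta\}\times\R$ again. They leave open whether it must do so at a {\em bifurcation} point \cite[Section 4.2]{ZL}. They prove that it must \cite[Theorem 4.3]{ZL} under the hypotheses
\begin{enumerate}
\item[(H1)] every point of $\Ups$ is isolated;
\item[(H2)] $h(\lam)$ is the homotopy type of a sphere for every $\lam\notin\Ups$.
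\end{enumerate}
They also prove that $\Gamma$ is unbounded \cite[Theorem 4.4]{ZL} if in addition
\begin{enumerate}
\item[(H3)] $h(a)\ne h(b)$ whenever $a,b\notin\Ups$ are separated by a point of $\Ups$.
\end{enumerate}

Three questions remain. The first is whether (H1) and (H2) are needed. The second is what the right condition for unboundedness is. The third concerns the branch itself. Unlike the continuum of Rabinowitz, $\Gamma$ may contain trivial solutions which are not bifurcation points, and it may be connected, or unbounded, only because of them (Example \ref{x:1}). One would like to travel through nontrivial solutions.

We therefore work with a {\em reduced branch} $\Gamma^*\subset\Gamma$. It is the union of those continua of points on bounded orbits which contain $(\theta,\lam_0)$ and meet the trivial line at bifurcation points only. Theorems \ref{t:alt} and \ref{t:cex} give the following answer to the first and third questions.

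\begin{theorem}\label{t:main}
Let $\lam_0$ be an essential bifurcation value.
\begin{enumerate}
\item[$(1)$] Suppose that $\theta$ has a neighborhood which is an absolute neighborhood retract $($ANR$)$. Then $\Gamma^*$ is unbounded or contains a bifurcation point $(\theta,\lam_1)$ with $\lam_1\ne\lam_0$.
\item[$(2)$] On a general complete metric space this is false, even for the larger branch $\Gamma$ and even if {\rm (H1)} holds.
\end{enumerate}
\end{theorem}

Theorem \ref{t:alt} also covers bifurcation values which are not isolated, and it comes with an index sum formula. Under (H2) alone we describe bounded branches much more precisely (Theorem \ref{t:ret}). Such a branch extends over an interval at whose two ends the index is the same. It contains {\em all} bifurcation points in that interval, and it contains an orbit asymptotic to $\theta$ at every other parameter of the interval.

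For \eqref{e:1} this answers the second question (Theorem \ref{t:iff}). Suppose that the linearization at $0$ is hyperbolic for a dense set of $\lam$, with Morse index $m(\lam)$. Then an unbounded branch issues from $(0,\lam_0)$ for every nonlinearity with this linearization if and only if
$$m(a)\ne m(b)\qquad\mbox{for all hyperbolic } a<\lam_0<b .$$

The idea of passing a trivial index along a chain of wedge identities is taken from the proof of \cite[Theorem 4.3]{ZL}. The main new step is to separate the invariant set {\em after} a thin cusp around the trivial line has been removed, and then to rebuild isolated invariant sets from one of the pieces. We also need that Conley indices on ANRs are finitely dominated; this is a homotopy version of finiteness results of Mrozek \cite{Mro} and Robbin and Salamon \cite{RS}. The counterexample is a dynamical form of the Eilenberg swindle. The converse in Theorem \ref{t:iff} is in the spirit of Ize's converse theorems in static bifurcation \cite{Ize}.

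Section 2 collects preliminaries, and Section 3 introduces the reduced branch. The abstract theorems are proved in Section 4 and applied to \eqref{e:1} in Section 5. Section 6 contains the counterexample. Two auxiliary results are proved in the Appendix.

\section{Preliminaries}

\subsection{Topological facts}

A {\em continuum} is a nonempty compact connected metric space. We use the classical separation lemma in the following form; see \cite{Rab}.

\begin{lemma}\label{l:sep}
Let $K_1,K_2$ be disjoint closed subsets of a compact metric space $K$. If no continuum in $K$ meets both, then some open and closed subset of $K$ contains $K_1$ and misses $K_2$.
\end{lemma}

All homotopy types are pointed. We write $\vee$ for the wedge, $\ol0$ for the type of a point and $\Sigma^p$ for the type of the $p$-sphere. The type of a space $Y$ is {\em finitely dominated} if the identity of $Y$ is pointed homotopic to a map which factors through a finite CW complex. In that case $Y$ has the type of a pointed CW complex \cite[Theorem 2]{Mil}, and its homology and fundamental group are finitely generated.

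\begin{lemma}\label{l:wedge}
$(1)$ If $h$ is finitely dominated and $h=\kappa\vee h$, then $\kappa=\ol0$.

$(2)$ If $\Sigma^p=\kappa\vee\Sigma^q$, then $p=q$ and $\kappa=\ol0$.
\end{lemma}
\begin{proof}
(1) As a retract of $\kappa\vee h$, the type $\kappa$ is finitely dominated, so we may work with CW complexes. From $\widetilde H_*(h)\cong\widetilde H_*(\kappa)\oplus\widetilde H_*(h)$ and finite generation we get $\widetilde H_*(\kappa)=0$. Next, $\pi_1(h)\cong\pi_1(\kappa)*\pi_1(h)$. By Grushko's theorem the minimal number of generators is additive under free products, so $\pi_1(\kappa)$ is trivial. The theorems of Hurewicz and Whitehead give $\kappa=\ol0$.

(2) Since $\widetilde H_*(\Sigma^q)$ is a summand of $\widetilde H_*(\Sigma^p)$, we have $p=q$. Now apply (1).
\end{proof}

\subsection{Local semiflows}

Let $(X,d)$ be a complete metric space and $\sX=X\times\R$. For $\cK\subset\sX$ put $\cK[\lam]=\{x\,|\,(x,\lam)\in\cK\}$. Let $\Phi_\lam$ be local semiflows on $X$ such that $\widetilde\Phi(t)(x,\lam)=(\Phi_\lam(t)x,\lam)$ is a local semiflow on $\sX$.

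As in \cite{ZL}, we always assume that $\widetilde\Phi$ is {\em asymptotically compact}. This means two things for every bounded set $\cN$. A solution which stays in $\cN$ exists for all positive time. If $t_k\to\infty$ and $\widetilde\Phi([0,t_k])p_k\subset\cN$, then $\widetilde\Phi(t_k)p_k$ has a convergent subsequence.

A {\em trajectory} always means a solution defined on all of $\R$. We write $(\gamma,\lam)$ for the trajectory $t\mapsto(\gamma(t),\lam)$ of $\widetilde\Phi$. We use two standard facts \cite[Chap.~I]{Ryb}. The union $I(\cN)$ of all trajectories in a bounded closed set $\cN$ is compact and invariant. Every sequence of trajectories in $I(\cN)$ has a subsequence which converges, locally uniformly in $t$, to a trajectory in $I(\cN)$.

\subsection{Conley index}

A compact invariant set $S$ of $\Phi_\lam$ is {\em isolated} if it is the largest invariant set in some neighborhood of itself. Its Conley index $h(\Phi_\lam,S)$ is the homotopy type of $N/E$ for an index pair $(N,E)$, and $h(\Phi_\lam,\emptyset)=\ol0$. We need the following properties; see \cite[Chap.~I]{Ryb} and \cite[Section 2.4]{ZL}.

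\smallskip
{\em Additivity.} If $S_1,S_2$ are disjoint isolated invariant sets, then $h(\Phi_\lam,S_1\cup S_2)=h(\Phi_\lam,S_1)\vee h(\Phi_\lam,S_2)$.

{\em Continuation.} If $\Lambda$ is a compact interval and $\cK$ is an isolated compact invariant set of $\widetilde\Phi$ restricted to $X\times\Lambda$, then $h(\Phi_\lam,\cK[\lam])$ does not depend on $\lam\in\Lambda$.
\smallskip

Recall that open subsets of ANRs, and convex subsets of normed spaces, are ANRs. The next result is proved in the Appendix.

\begin{proposition}\label{p:fin}
If an isolated compact invariant set has a neighborhood which is an ANR, then its Conley index is finitely dominated.
\end{proposition}

\section{The Reduced Bifurcation Branch}

\subsection{Definitions}

Let $\theta$ be an equilibrium of every $\Phi_\lam$. Write $|x|=d(x,\theta)$ and $\cT=\{\theta\}\times\R$. A trajectory is {\em nontrivial} if it is not identically $\theta$.

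We call $\lam$ {\em regular} if there is $\ve>0$ such that no $\Phi_\mu$ with $|\mu-\lam|<\ve$ has a nontrivial trajectory in $\{|x|\le\ve\}$. Otherwise $\lam$ is a {\em bifurcation value} and $(\theta,\lam)$ is a {\em bifurcation point}. The set $\Ups$ of bifurcation values is closed. On $\R\setminus\Ups$ the index $h(\lam)=h(\Phi_\lam,\{\theta\})$ is defined and locally constant. At an isolated point $\lam_0$ of $\Ups$ it has one-sided values $h(\lam_0\pm)$, and $\lam_0$ is essential if they differ.

\begin{definition}
A {\em solution continuum} is a continuum $C$, contained in some compact invariant set of $\widetilde\Phi$, such that every point of $C\cap\cT$ is a bifurcation point. For $\Lambda\subset\R$, the {\em reduced branch} $\Gamma^*(\Lambda)$ is the union of all solution continua which meet $\{\theta\}\times\Lambda$. We write $\Gamma^*(\lam_0)$ for $\Gamma^*(\{\lam_0\})$.
\end{definition}

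For comparison we recall the branch of \cite{ZL}. Let $\lam_0\in\Ups$. Consider the sets $K\times\{\lam\}$ contained in the closed ball of radius $n$ about $(\theta,\lam_0)$, where $K\neq\{\theta\}$ is a connected compact invariant set of $\Phi_\lam$, and let $\mathscr P_n$ be the closure of their union. Then $\Gamma(\lam_0)$ is the union over $n$ of the components of $(\theta,\lam_0)$ in $\mathscr P_n$.

The closure of a nontrivial bounded orbit is such a set $K$. Hence every solution continuum lies in $\mathscr P_n$ for large $n$, and
\begin{equation}\label{e:incl}
\Gamma^*(\lam_0)\subset\Gamma(\lam_0)\subset\ol{\cS^*},
\end{equation}
where $\cS^*$ is the union of all nontrivial bounded trajectories of $\widetilde\Phi$. Both branches are connected. The first inclusion can be far from an equality.

\begin{example}\label{x:1}\rm
On $\R^3$ consider
$$x'=x(x^2+\lam^2-1),\quad y'=y(1-y),\quad z'=(2y-1)z+y(1-y)(x^2+\lam^2).$$
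Here $\theta=0$ and $\Ups=\{\pm1\}$. A bounded trajectory has $0\le y\le1$. If $y\equiv0$ or $y\equiv1$, then $z\equiv0$. Otherwise $w=y(1-y)$ satisfies $(wz)'=w^2(x^2+\lam^2)$ and $wz\to0$ at both ends, which forces $\lam=0$ and $x\equiv z\equiv0$. So $\Gamma^*(1)$ lies in the disc $\{x^2+\lam^2\le1,\ y=z=0\}$. But $\Gamma(1)$ is unbounded: it reaches the line of equilibria $\{(0,1,0)\}\times\R$ by way of the trivial solution at the regular value $\lam=0$.
\end{example}

\subsection{Removing a cusp around the trivial line}\label{s:cusp}

Fix $\rho>1$ and let $\cS=I(\{|x|\le\rho\}\times[-\rho,\rho])$.

\begin{lemma}\label{l:radii}
There are continuous functions $r,R:\R\to[0,1]$ with $r\le R$, both vanishing exactly on $\Ups$, such that the following hold.
\begin{enumerate}
\item[{\rm(i)}] Every nontrivial trajectory $(\gamma,\lam)$ satisfies $|\gamma(t)|>R(\lam)$ for some $t$.
\item[{\rm(ii)}] If $(\gamma,\lam)$ is a trajectory in $\cS$ with $|\gamma(0)|=R(\lam)>0$, then there is $t$ such that $|\gamma(t)|>R(\lam)$ and $|\gamma(s)|\ge r(\lam)$ for all $s$ between $0$ and $t$.
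\end{enumerate}
\end{lemma}
\begin{proof}
Property (i) persists when $R(\lam)$ is decreased, and near each regular value it holds with a positive constant. A partition of unity gives a positive continuous function on $\R\setminus\Ups$ with this property. Take its minimum with $1$ and with $d(\lam,\Ups)$, and extend it by $0$. This defines $R$; on $\Ups$ property (i) is obvious.

The same procedure gives $r\le R$, once we know that (ii) holds with a positive constant in place of $r$ near each regular value $\lam$. Suppose it does not. Then there are trajectories $(\gamma_k,\lam_k)$ in $\cS$, with $\lam_k\to\lam$, which violate (ii) with the constant $1/k$. Let $(s_k,t_k)$ be the largest open interval containing $0$ on which $|\gamma_k|>1/k$. On it we have $|\gamma_k|\le R(\lam_k)$.

Passing to a subsequence, let $\gamma_k\to\gamma$, $s_k\to s_*\in[-\infty,0]$ and $t_k\to t_*\in[0,\infty]$. Then $|\gamma(0)|=R(\lam)>0$. If $s_*$ were finite, we would have $\gamma(s_*)=\theta$ and hence $\gamma(0)=\theta$. So $s_*=-\infty$. If $t_*$ is finite, then $\gamma=\theta$ on $[t_*,\infty)$. In every case $|\gamma|\le R(\lam)$ on $\R$, contrary to (i).
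\end{proof}

Define the compact sets
$$\cE=\{(x,\lam)\in\cS\,|\ |x|\ge r(\lam)\},\qquad
\cE_\partial=\{(x,\lam)\in\cE\,|\ |x|=\rho\mbox{ or }|\lam|=\rho\}.$$
The points of $\cE\cap\cT$ are exactly the bifurcation points with $|\lam|\le\rho$. Thus {\em every continuum in $\cE$ is a solution continuum}.

Let $\cW$ be the set of points $(\gamma(0),\lam)$, where $(\gamma,\lam)$ is a trajectory in $\cS$ such that $|\gamma(0)|=R(\lam)$ and $|\gamma|\le R(\lam)$ on $[0,\infty)$ or on $(-\infty,0]$. It is a compact subset of $\cE$. If $\lam\in\Ups\cap[-\rho,\rho]$, then $\cW[\lam]=\{\theta\}$. If $\lam$ is regular, such a trajectory is nontrivial. By (i), applied to its limit set, it tends to $\theta$ as $t\to+\infty$ or as $t\to-\infty$.

For a closed set $\cA\subset\cE$ we define the compact sets
$$J(\cA)=\{\lam\,|\ (\cA\cap\cW)[\lam]\ne\emptyset\},\qquad
\Ups(\cA)=\{\lam\,|\ (\theta,\lam)\in\cA\}=J(\cA)\cap\Ups .$$

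\section{Global Dynamic Bifurcation}

\subsection{A balance law}

We keep the notation of Section \ref{s:cusp}. Let $\cA$ be open and closed in $\cE$, with $\cA\cap\cE_\partial=\emptyset$. Intervals $[a_i,b_i]$ with $-\rho<a_1<b_1<\dots<a_n<b_n<\rho$ are {\em adapted} to $\cA$ if
$$J(\cA)\subset\bigcup_i(a_i,b_i)\qquad\mbox{and}\qquad\Ups\cap\bigcup_i[a_i,b_i]=\Ups(\cA).$$
Their endpoints are then regular and lie outside $J(\cA)$.

Adapted intervals are easy to find. Let $K\subset(-\rho,\rho)$ be compact, with $J(\cA)\subset K$ and $K\cap\Ups=\Ups(\cA)$. Then $K$ misses the compact set $\Ups(\cE\setminus\cA)$. Hence the components of the closed $\delta$-neighborhood of $K$ are adapted to $\cA$ for all small $\delta>0$.

\begin{proposition}\label{p:bal}
If the intervals $[a_i,b_i]$ are adapted to $\cA$, there are homotopy types $\kappa_0,\dots,\kappa_n$ with $\kappa_0=\kappa_n=\ol0$ and
\begin{equation}\label{e:bal}
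\kappa_{i-1}\vee h(a_i)=\kappa_i\vee h(b_i),\qquad 1\le i\le n .
\end{equation}
\end{proposition}
\begin{proof}
Let $\cZ=\{(x,\lam)\in\cE\setminus\cA\,|\ |x|\ge R(\lam)\}$, a compact set. Call a trajectory in $\cS$ {\em good} if it misses $\cZ$. Equivalently, all its points with $|x|\ge R(\lam)$ belong to $\cA$. Since $\cA$ misses $\cE_\partial$, good trajectories lie in $\{|x|<\rho\}$. For the same reason, and by Lemma \ref{l:radii}(i), there is no nontrivial good trajectory at $\lam=\pm\rho$.

\smallskip
{\em Step 1. A limit $(\gamma,\lam)$ of good trajectories $(\gamma_k,\lam_k)$ can meet $\cZ$ only on $\cT$.}

Suppose $(\gamma(0),\lam)\in\cZ$ and $\gamma(0)\ne\theta$. If $|\gamma(0)|=R(\lam)$, Lemma \ref{l:radii}(ii) gives an arc of $\gamma$ inside $\cE$ which leads to a point with $|x|>R(\lam)$. This arc misses $\cA$, because $\cA$ is open and closed in $\cE$. After a time shift we may therefore assume $|\gamma(0)|>R(\lam)$. For large $k$ we then have $|\gamma_k(0)|>R(\lam_k)$, so $(\gamma_k(0),\lam_k)\in\cA$. In the limit $(\gamma(0),\lam)\in\cA$, a contradiction.

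\smallskip
{\em Step 2. The union $\cG_i$ of all good trajectories with $\lam\in[a_i,b_i]$ is an isolated compact invariant set in $X\times[a_i,b_i]$.}

A point of $\cZ\cap\cT$ has its parameter in $\Ups\setminus\Ups(\cA)$, so there is no such point over $[a_i,b_i]$. By Step 1, $\cG_i$ is compact, and it is clearly invariant. A small neighborhood of $\cG_i$ in $X\times[a_i,b_i]$ misses $\cZ$ and lies in $\{|x|<\rho\}$. Every trajectory in that neighborhood is good, so $\cG_i$ is isolated.

\smallskip
{\em Step 3. Put $b_0=-\rho$ and $a_{n+1}=\rho$. For $0\le i\le n$, the union $\cF_i$ of all nontrivial good trajectories with $\lam\in[b_i,a_{i+1}]$ is an isolated compact invariant set in $X\times[b_i,a_{i+1}]$, disjoint from $\cT$.}

We first show that $|x|$ has a positive lower bound on $\cF_i$. Otherwise there are nontrivial good trajectories $(\gamma_k,\lam_k)$ with $\gamma_k(0)\to\theta$ and $\lam_k\to\lam\in[b_i,a_{i+1}]$. We shall prove that $\lam\in J(\cA)$, which is impossible.

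Suppose $\lam\in\Ups$, so that $R(\lam_k)\to0$. By Lemma \ref{l:radii}(i), $\gamma_k$ passes through a point $y_k$ with $|y_k|=\max\{|\gamma_k(0)|,R(\lam_k)\}$. Then $(y_k,\lam_k)\in\cA$ and $y_k\to\theta$. Hence $\lam\in\Ups(\cA)\subset J(\cA)$.

Suppose $\lam$ is regular. For large $k$ we have $|\gamma_k(0)|<R(\lam_k)$, and there is a time $t_k$ closest to $0$ with $|\gamma_k(t_k)|=R(\lam_k)$. Along a subsequence, $\gamma_k(t_k+\cdot)\to\gamma$ and $-t_k\to t_*\in[-\infty,\infty]$. Then $(\gamma(0),\lam)\in\cA$, $|\gamma(0)|=R(\lam)>0$, and $|\gamma|\le R(\lam)$ between $0$ and $t_*$. If $t_*$ is finite, then $\gamma(t_*)=\theta$; so $t_*>0$ and $\gamma=\theta$ on $[t_*,\infty)$. In every case $(\gamma(0),\lam)\in\cW$, and again $\lam\in J(\cA)$.

Consequently a limit of trajectories in $\cF_i$ misses $\cT$, and by Step 1 it is good. So $\cF_i$ is compact. It is isolated by the argument of Step 2, using a neighborhood which also misses $\cT$.

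\smallskip
{\em Step 4.} By continuation, the sections of $\cF_i$ have a common index $\kappa_i$. Since $\cF_0[-\rho]=\cF_n[\rho]=\emptyset$, we have $\kappa_0=\kappa_n=\ol0$. At a regular value the trivial trajectory is good. Thus we have disjoint unions
$$\cG_i[a_i]=\cF_{i-1}[a_i]\cup\{\theta\},\qquad \cG_i[b_i]=\cF_i[b_i]\cup\{\theta\}.$$
Additivity and the continuation of $\cG_i$ give \eqref{e:bal}.
\end{proof}

\subsection{The Rabinowitz alternative}

Consider the hypothesis
\begin{enumerate}
\item[(F)] $h(\lam)$ is finitely dominated for every regular $\lam$.
\end{enumerate}
It follows from (H2). By Proposition \ref{p:fin}, it also holds automatically when $\theta$ has a neighborhood which is an ANR.

\begin{theorem}\label{t:alt}
Assume {\rm(F)}. Let $a<b$ be regular values with $h(a)\ne h(b)$. Then one of the following occurs.
\begin{enumerate}
\item[$(1)$] $\Gamma^*([a,b])$ is unbounded.
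\item[$(2)$] A solution continuum joins a bifurcation point with parameter in $(a,b)$ to a bifurcation point with parameter outside $[a,b]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose neither occurs. Choose $\rho>\max\{1,|a|,|b|\}$ such that $|x|<\rho$ and $|\lam|<\rho$ on $\Gamma^*([a,b])$. Let $K_1=\{\theta\}\times(\Ups\cap[a,b])$, and let $K_2$ be the union of $\cE_\partial$ and the remaining points of $\cE\cap\cT$. These sets are disjoint, and they are closed because $a$ and $b$ are regular. No continuum in $\cE$ meets both. Lemma \ref{l:sep} gives an open and closed set $\cA\subset\cE$ with $\cA\cap\cE_\partial=\emptyset$ and $\Ups(\cA)=\Ups\cap[a,b]$.

Take adapted intervals from a small neighborhood of $J(\cA)\cup[a,b]$. One of them, say $[a_j,b_j]$, contains $[a,b]$, and all bifurcation values in these intervals lie in $(a,b)$. Hence
$$h(a_j)=h(a),\qquad h(b_j)=h(b),\qquad h(a_i)=h(b_i)\quad(i\ne j).$$
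For $i\ne j$, \eqref{e:bal} and Lemma \ref{l:wedge}(1) show that $\kappa_{i-1}=\ol0$ if and only if $\kappa_i=\ol0$. Starting from both ends, we find $\kappa_{j-1}=\kappa_j=\ol0$. Now \eqref{e:bal} with $i=j$ reads $h(a)=h(b)$, a contradiction.
\end{proof}

Theorem \ref{t:main}(1) follows by taking $[a,b]$ with $\Ups\cap[a,b]=\{\lam_0\}$. In view of \eqref{e:incl}, Theorem \ref{t:alt} contains \cite[Theorem 4.3]{ZL}.

There is also a graded analogue of the classical count of index jumps. Under (F), let $P(\lam)=\sum_q t^q\dim\widetilde H_q(h(\lam);\mathbb Q)$ for regular $\lam$.

\begin{theorem}\label{t:sum}
Assume {\rm(F)}. Suppose that $\Gamma^*(\lam_0)$ is bounded and that its bifurcation points are $(\theta,\mu_1),\dots,(\theta,\mu_k)$, with each $\mu_l$ isolated in $\Ups$. Then
$$\sum_{l=1}^k\big(P(\mu_l+)-P(\mu_l-)\big)=0\qquad\mbox{in }\mathbb Z[t].$$
\end{theorem}
\begin{proof}
A solution continuum through some $(\theta,\mu_l)$ lies in $\Gamma^*(\lam_0)$. As in the previous proof, for large $\rho$ we obtain $\cA$ with $\Ups(\cA)=\{\mu_1,\dots,\mu_k\}$, together with adapted intervals. Induction on \eqref{e:bal} gives
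$$h(a_1)\vee\dots\vee h(a_i)=\kappa_i\vee h(b_1)\vee\dots\vee h(b_i).$$
For $i=n$ this yields $\sum_i(P(b_i)-P(a_i))=0$. The $i$-th term is the sum of the jumps of $P$ in $[a_i,b_i]$.
\end{proof}

\subsection{The structure of bounded branches}

When the indices are spheres, the balance holds on each interval separately. Neither (H1) nor any condition on $X$ is needed here.

\begin{theorem}\label{t:ret}
Assume {\rm(H2)}. Let $\lam_0\in\Ups$, and suppose that $\Gamma^*(\lam_0)$ is bounded. Then there are bifurcation values $\mu\le\lam_0\le\nu$ and a solution continuum $C\subset\Gamma^*(\lam_0)$ with the following properties.
\begin{enumerate}
\item[$(1)$] $C$ contains $(\theta,\lam)$ for every $\lam\in\Ups\cap[\mu,\nu]$.
\item[$(2)$] For every regular $\lam\in[\mu,\nu]$, the section $C[\lam]$ meets a nontrivial bounded trajectory which tends to $\theta$ as $t\to+\infty$ or as $t\to-\infty$.
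\item[$(3)$] For every $\ve>0$ there are regular values $a\in(\mu-\ve,\mu)$ and $b\in(\nu,\nu+\ve)$ with $h(a)=h(b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\rho>1$ such that $|x|<\rho$ and $|\lam|<\rho$ on $\Gamma^*(\lam_0)$. Let $C$ be the component of $(\theta,\lam_0)$ in $\cE$; it misses $\cE_\partial$. Let $[\mu',\nu']$ be the component of $\lam_0$ in $J(C)$. Let $\mu$ and $\nu$ be the least and greatest elements of $\Ups\cap[\mu',\nu']$. Then (1) and (2) follow from $[\mu,\nu]\subset J(C)$.

Given $\ve>0$, choose $c\in(\mu'-\ve,\mu')$ and $c'\in(\nu',\nu'+\ve)$ outside $J(C)$. By Lemma \ref{l:sep}, there is an open and closed set $\cA\supset C$ in $\cE$ which misses $\cE_\partial$ and $\cW\cap(X\times\{c,c'\})$. Then $c,c'\notin J(\cA)$, so there are adapted intervals which contain neither $c$ nor $c'$. The one containing $\lam_0$ satisfies
$$c<a_j<\mu'\le\nu'<b_j<c'.$$
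By \eqref{e:bal}, Lemma \ref{l:wedge}(2) and induction, $\kappa_i=\ol0$ and $h(a_i)=h(b_i)$ for all $i$. In particular $h(a_j)=h(b_j)$.

If $\mu'=\mu$, take $a=a_j$. If $\mu'<\mu$, then for small $\ve$ the interval $(\mu'-\ve,\mu)$ consists of regular values, so $a_j$ may be replaced by a point $a$ of it arbitrarily close to $\mu$. We choose $b$ in the same way. This proves (3).
\end{proof}

The following consequence contains \cite[Theorem 4.4]{ZL}.

\begin{corollary}\label{c:unb}
Assume {\rm(H2)}. If $\lam_0\in\Ups$ and $h(a)\ne h(b)$ for all regular $a<\lam_0<b$, then $\Gamma^*(\lam_0)$ is unbounded.
\end{corollary}

\section{Global Bifurcation of Evolution Equations}

In this section $X$ is a real Banach space and $A$ is a sectorial operator in $X$ with compact resolvent. The phase space is $X^\alpha$, with $0\le\alpha<1$, and $\theta=0$. Write $\cL=\cL(X^\alpha,X)$.

We call $f:X^\alpha\times\R\to X$ {\em admissible} if $f_\lam(0)=0$, $f$ is differentiable in $u$, and both $f_\lam(u)$ and $Df_\lam(u)$ are jointly continuous and bounded on bounded sets. Then \eqref{e:1} generates local semiflows which satisfy the assumptions of Section 2; see \cite[Chap.~3]{Hen} and \cite[Chap.~I]{Ryb}.

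For $B\in\cL$, the operator $A-B$ is sectorial with compact resolvent \cite[Appendix]{ZL}. It is {\em hyperbolic} if it has no spectrum on the imaginary axis. Its {\em Morse index} is then the total algebraic multiplicity of its eigenvalues with negative real part.

Put $B_\lam=Df_\lam(0)$. Call $\lam$ hyperbolic if $A-B_\lam$ is, and let $m(\lam)$ be the Morse index. Hyperbolic values form an open set. They are regular, and $h(\lam)=\Sigma^{m(\lam)}$ \cite[Chap.~II]{Ryb}. Since $X^\alpha$ is an ANR, Theorem \ref{t:alt} gives at once the following extension of \cite[Theorem 5.2]{ZL}. Nothing is assumed about the set of non-hyperbolic values.

\begin{theorem}\label{t:pde}
Let $f$ be admissible, and let $a<b$ be hyperbolic with $m(a)\ne m(b)$. Then either $\Gamma^*([a,b])$ is unbounded, or a solution continuum joins a bifurcation point with parameter in $(a,b)$ to one with parameter outside $[a,b]$.
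\end{theorem}

If hyperbolic values are dense, then (H2) holds, because $h$ is locally constant on $\R\setminus\Ups$. So Theorem \ref{t:ret} applies, and the resulting condition for unboundedness is optimal.

\begin{theorem}\label{t:iff}
Let $\lam\mapsto B_\lam\in\cL$ be continuous, with a dense set of hyperbolic values, and let $\lam_0\in\R$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $m(a)\ne m(b)$ for all hyperbolic $a<\lam_0<b$.
\item[$(2)$] For every admissible $f$ with $Df_\lam(0)\equiv B_\lam$, we have $\lam_0\in\Ups$ and $\Gamma^*(\lam_0)$ is unbounded.
\item[$(3)$] For every such $f$, we have $\lam_0\in\Ups$ and $\Gamma(\lam_0)$ is unbounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By density, $h(a)\ne h(b)$ for all regular $a<\lam_0<b$. So $\lam_0\in\Ups$, and Corollary \ref{c:unb} gives (2). By \eqref{e:incl}, (2) implies (3).

Now suppose that $m(a)=m(b)$ for some hyperbolic $a<\lam_0<b$. We construct $f$ for which (3) fails. Choose $\delta>0$ such that $a+\delta<\lam_0<b-\delta$ and all points of $\Lambda_0=[a,a+\delta]\cup[b-\delta,b]$ are hyperbolic. By Proposition \ref{p:path} in the Appendix, there is a continuous family $H_\lam\in\cL$ which equals $B_\lam$ outside $(a+\delta,b-\delta)$ and is such that $A-H_\lam$ is hyperbolic for all $\lam\in[a,b]$.

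Since $A$ has compact resolvent, $X^\alpha$ is separable. So there are functionals $\ell_k$ of norm at most one which separate its points. Put $Q(u)=\sum_k2^{-k}\ell_k(u)^2$. Take a smooth function $\chi:\R\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
$$f_\lam(u)=H_\lam u+g_\lam(u),\qquad g_\lam(u)=\chi(Q(u))\,(B_\lam-H_\lam)u .$$
This $f$ is admissible, and $Df_\lam(0)=B_\lam$.

Fix $\beta\in(\alpha,1)$, and let $u$ be a bounded trajectory for some $\lam\in[a,b]$. By the exponential dichotomy of $A-H_\lam$ \cite[Sections 1.4, 1.5]{Hen}, $u$ is bounded in $X^\beta$ and
\begin{equation}\label{e:dich}
\sup_t\|u(t)\|_\beta\le K\sup_t\|g_\lam(u(t))\| .
\end{equation}
This linear estimate survives a small change of $H_\lam$ at the cost of doubling $K$. By compactness, $K$ can be taken independent of $\lam\in[a,b]$.

The embedding $X^\beta\subset X^\alpha$ is compact, and $Q^{1/2}$ is a continuous norm on $X^\alpha$. Hence $\|u\|_\alpha\le\ve\|u\|_\beta+C_\ve Q(u)^{1/2}$ for every $\ve>0$. Since $g_\lam(u)=0$ unless $Q(u)\le1$, we get
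$$\|g_\lam(u)\|\le M(\ve\|u\|_\beta+C_\ve),\qquad M=\max_\lam\|B_\lam-H_\lam\| .$$
With $KM\ve\le1/2$, \eqref{e:dich} bounds $\cS^*$ over $[a,b]$.

For $\lam\in\Lambda_0$ we have $g_\lam=0$, so $\cS^*[\lam]=\emptyset$. If $\lam_0\in\Ups$, the connected set $\Gamma(\lam_0)\subset\ol{\cS^*}$ therefore lies over $(a,b)$, and it is bounded.
\end{proof}

For $f_\lam(u)=\lam u+f(u)$, condition (1) holds at the real part of every eigenvalue of $A-f'(0)$. So \cite[Theorem 5.3]{ZL} is true for the reduced branch. Monotonicity is not needed, however. If $m$ takes the successive values $0,1,0,2,3,2$, then (H3) fails, but the branch from the jump $0\to2$ is always unbounded.

\begin{remark}\rm
The branch cannot be reduced further to invariant sets which avoid $0$. For $z=x+iy\in\mathbb C$ consider
$$z'=z\big(\lam+x^4-y^4+i(x^2y^2+\lam^2|z|^4)\big),$$
whose Morse index jumps from $0$ to $2$ at $\lam=0$. For $\lam\ne0$, the function $\log|z|-\lam^{-1}\arctan\big(xy/(\lam|z|^2)\big)$ has derivative $\lam$ along solutions. So there is no nontrivial bounded trajectory. For $\lam=0$, $\arg z$ is strictly increasing in each open quadrant, and $|z|$ is strictly monotone on each invariant half-axis. Thus for every $\lam$, each nonempty compact invariant set contains $0$. In \cite{LW} this is excluded by assuming that $0$ is isolated at the bifurcation value.
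\end{remark}

\section{A Counterexample on a General Metric Space}

\begin{theorem}\label{t:cex}
There are a two-dimensional closed set $X\subset\R^5$ and a continuous family of flows on $X$ with a common equilibrium $\theta$ such that
$$\Ups=\{2,4\},\qquad h(4-)=\ol0,\qquad h(4+)=\Sigma^1,$$
while $\Gamma(4)$ is bounded and contains no bifurcation point other than $(\theta,4)$.
\end{theorem}

The point $\theta$ will be obtained by identifying an infinite row of saddles. Shifting the row by one step releases a new saddle without any bifurcation at $\theta$. This saddle stays apart while $\theta$ bifurcates at $\lam=2$, and it is absorbed at $\lam=4$.

\medskip
\begin{proof}
{\em Step 1. The space.} Embed the plane in $\mathbb C\times\R^2$ by $(s,y)\mapsto(e^{2\pi is},e^{-s},y)$, and let $M$ be the closure of the image. It consists of the plane and a limit cylinder $(\R/\mathbb Z)\times\R$.

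The smooth planar vector fields below have bounded $s$-component, grow at most linearly in $y$, and are $1$-periodic in $s$ for $s\ge0$. They therefore generate flows on $M$ depending continuously on $\lam$. On the cylinder the flow is that of the periodic part, and everything we say about the periodic part applies there as well.

Let $e=(-2,0)$, and let $T$ be the closure in $M$ of $\{e\}\cup\{(n,0)\,|\,n=0,1,\dots\}$. This set is compact. Put $X=M/T$ and $\theta=[T]$. The proper map $p\mapsto d(p,T)\,(1,p)$ identifies $X$ with a closed subset of $\R^5$. Bounded sets in $X$ are precompact, so asymptotic compactness is automatic.

\smallskip
{\em Step 2. The flows.} Let $\psi$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac18,\frac18]$, and with support $[-\frac14,\frac14]$. A {\em well} with center $c$ and slope $k$ is the vector field
$$s'=-(s-c)\psi(s-c),\qquad y'=1+(ky-1)\psi(s-c)$$
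on the strip $|s-c|\le\frac14$. Let $w_\lam$ be the field which equals $(0,1)$ outside the following wells, where $n=0,1,2,\dots$:
\begin{center}
\begin{tabular}{ll}
$0\le\lam\le1$: & centers $n-\lam$ with slope $1$;\\
$1\le\lam\le3$: & center $-1$ with slope $1$, centers $n$ with slope $2-\lam$;\\
$3\le\lam\le4$: & center $2-\lam$ with slope $1$, centers $n$ with slope $-1$.
\end{tabular}
\end{center}
Let $\chi$ be a smooth cut-off function, supported in the discs of radius $\frac18$ about the points $(n,0)$, the same on each disc, and equal to $1$ near the centers. Let $\eta:\R^2\to[0,1]$ be smooth, vanish only at $e$, and equal $1$ outside the disc of radius $\frac18$ about $e$. Define
$$v_\lam=\eta\,\big((1-\chi)w_\lam+\chi w_0\big)\quad(0\le\lam\le1),\qquad v_\lam=\eta\,w_\lam\quad(1\le\lam\le4).$$
The formulas agree at $\lam=1$, because $w_1=w_0$ on the support of $\chi$. Put $v_\lam=v_0$ for $\lam\le0$ and $v_\lam=v_4$ for $\lam\ge4$. Every $v_\lam$ vanishes on $T$, so the flows descend to $X$.

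\smallskip
{\em Step 3. Bounded trajectories.} We first note:
\begin{quote}
$(*)$ A backward half-orbit of $w_\lam$ which is not on a center line $s=c$ is unbounded.
\end{quote}
Indeed, $\psi\to0$ along it, so if $y$ were bounded we would have $y'\to1$.

It follows that for $\lam\le0$ and for $\lam\ge4$ there is no nontrivial bounded trajectory in $X$. For $1\le\lam\le3$ the only ones are the rest point $p=(-1,0)$ and, at $\lam=2$, the rest points on the center lines $s=n$ and on their limit line. Let $L$ be the image of these lines in $X$.

Now let $\lam\in[0,1]\cup[3,4]$. By $(*)$, the wells of slope $-1$ contain no nontrivial bounded trajectory, so only slope $1$ matters. We claim that $|y|<1$ on every bounded trajectory. Note that $v_\lam=w_\lam$ for $|y|\ge1$.
\begin{itemize}
\item If $y\ge1$ at some time, then $y'\ge1$ from then on, which is impossible.
\item Suppose $y\le-1$ and $y'\le0$ at some time, and put $Y=1-y\ge2$. Then $Y'=\psi Y-1$, and $\psi$ increases to $1$ along the forward orbit. So $Y$ stays at least $2$ and tends to infinity, which is again impossible.
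\item Hence $y'>0$ whenever $y\le-1$. If $y\le-1$ at some time, the whole backward half-orbit therefore lies in $\{y\le-1\}$. It is not on a center line, where $y'=y<0$. This contradicts $(*)$.
\end{itemize}
The claim follows. Also $s\ge-3$ on a bounded trajectory, since the field is $(0,1)$ for $s<-3$.

Thus $\ol{\cS^*}$ is contained in the union of a bounded set and $L\times\{2\}$. Its part over $(1,3)$ is the disjoint union of $\{p\}\times(1,3)$ and $L\times\{2\}$. So $L\times\{2\}$ is open and closed in $\ol{\cS^*}$. A connected subset of $\ol{\cS^*}$ containing $(\theta,4)$ is therefore bounded and misses $(\theta,2)$.

\smallskip
{\em Step 4. Bifurcation values.} A nontrivial trajectory close to $\theta$ lifts to a nonzero distance from $T$ at each time, and stays in a small disc about a single point of $T$. Near the points of $T\setminus\{e\}$ the field is $(-(s-n),ky)$, with $k\ne0$ unless $\lam=2$. This excludes such trajectories for parameters near any $\lam\neq2$.

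For $\lam<4$ we have $w_\lam(e)\ne0$. So, for nearby parameters, a linear function increases strictly along all nonconstant solutions in a small disc about $e$. Since $e$ is the only rest point there, the disc contains no other trajectory. Values $\lam>4$ are regular by Step 3.

Finally, $2\in\Ups$ because of $L$, and $4\in\Ups$ because the rest point $(2-\lam,0)$ tends to $e$ as $\lam\uparrow4$. Thus $\Ups=\{2,4\}$.

\smallskip
{\em Step 5. The indices.} Let $N\subset X$ be the image of the closed squares of side $\frac18$ centered at the points of $T$. For $\lam=3$ and for $\lam=5$, all squares except the one about $e$ are positively invariant. We obtain an index pair $(N,E)$ of $\theta$ by taking for $E$ the top edge of the square about $e$ when $\lam=3$, and its top and bottom edges when $\lam=5$. The other squares can be contracted radially to $\theta$, all at once. Hence $h(4-)=h(3)=\ol0$ and $h(4+)=h(5)=\Sigma^1$.

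By \eqref{e:incl} and Step 3, $\Gamma(4)$ is bounded and misses $(\theta,2)$.
\end{proof}

This proves Theorem \ref{t:main}(2). Continuation over $[0,1]$ shows that $h(0)=\Sigma^1\vee h(0)$ in the example. This is exactly the absorption which Lemma \ref{l:wedge}(1) rules out under (F).

\section{Appendix: Two Auxiliary Results}

\subsection{Proof of Proposition \ref{p:fin}}

Let $S\ne\emptyset$ be the invariant set and $\Phi$ the semiflow. By \cite[Chap.~I]{Ryb}, every neighborhood of $S$ contains a bounded isolating block $N$ for $S$. If $N^-$ is its exit set, then $(N,N^-)$ is an index pair. The exit time $\tau:N\to[0,\infty]$ is continuous and vanishes exactly on $N^-$, and $\Phi(t)x\in U:={\rm int}\,N$ for $0<t<\tau(x)$. We take $N$ so small that $U$ is an ANR.

Let $Y=N/N^-$; a quotient by the empty set means adding a base point. The maps
$$g_t:N\to Y,\qquad g_t(x)=\big[\Phi(\min\{t,\tau(x)\})x\big],$$
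are jointly continuous in $(t,x)$. They induce self-maps of $Y$ which are pointed homotopic to the identity.

Let $K$ be the set of limits of sequences $\Phi(t_k)x_k$ with $t_k\to\infty$ and $\tau(x_k)\ge t_k+1$. By asymptotic compactness, $K$ is compact, and for each $\delta>0$ there is $t_0>0$ such that
\begin{equation}\label{e:attr}
d(\Phi(t_0)x,K)<\delta\qquad\mbox{whenever }\tau(x)\ge t_0+1 .
\end{equation}
Each point of $K$ has the form $\Phi(1)x$ with $\tau(x)\ge2$, so $K\subset U$.

Embed $U$ isometrically as a closed subset of a normed space \cite{AE}, and let $\varrho:G\to U$ be a retraction of an open neighborhood $G$. Choose $\delta>0$ such that, for every $q\in K$, the closed ball of radius $3\delta$ about $q$ lies in $G$ and $\min\{\tau\varrho,4\}$ varies by less than $1$ on it. Fix $t_0$ as in \eqref{e:attr}.

A finite $\delta$-net of $K$ gives a Schauder projection $\sigma$. This is a continuous map from the $\delta$-neighborhood of $K$ into the convex hull of the net, with $\|\sigma(y)-y\|<2\delta$. Its image lies in a compact finite-dimensional subset of $G$, hence in a compact polyhedron $\Pi\subset G$. After subdividing, choose a subcomplex $\Pi_0$ with
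$$\Pi\cap\{\tau\varrho\le2\}\subset\Pi_0\subset\{\tau\varrho\le3\}.$$

For $\tau(x)\ge t_0+1$ and $s\in[0,1]$, put $y=\Phi(t_0)x$ and $y_s=(1-s)y+s\sigma(y)\in G$. If $\tau(x)=t_0+1$, then $\tau(y)=1$, so $\tau\varrho(y_s)<2$ for all $s$. The formulas
$$\varphi[x]=[\sigma(y)]\in\Pi/\Pi_0,\qquad F_s[x]=g_3(\varrho(y_s))\in Y$$
therefore define continuous pointed maps on $Y$, if we assign the base point whenever $\tau(x)\le t_0+1$.

The map $g_3\varrho$ induces a pointed map $\varphi':\Pi/\Pi_0\to Y$. We have $F_1=\varphi'\varphi$, while $F_0$ is induced by $g_{t_0+3}$. So the identity of $Y$ factors up to pointed homotopy through the finite complex $\Pi/\Pi_0$. \ $\Box$

\subsection{Paths of hyperbolic operators}

We use the notation of Section 5.

\begin{proposition}\label{p:path}
Let $B^0,B^1\in\cL$. If $A-B^0$ and $A-B^1$ are hyperbolic with the same Morse index $m$, then $B^0$ and $B^1$ are joined in $\cL$ by a path along which $A-B$ is hyperbolic.
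\end{proposition}
\begin{proof}
Let $P_j$ ($j=0,1$) be the spectral projection of $A-B^j$ for the left half-plane; it has rank $m$. The operator $A-B^j+c(1-2P_j)$ is hyperbolic for every $c\ge0$, since the added term moves both parts of the spectrum away from the imaginary axis. It suffices to join these two operators for one large $c$.

Write $X=V\oplus W$, where $V$ is finite-dimensional and contains both ranges, and $W$ is closed and lies in both kernels. The projections of rank $m$ on $V$ form a path-connected set. So $P_0$ and $P_1$ are joined by a path $P_s$ of projections of rank $m$ on $X$. Let $B^s=(1-s)B^0+sB^1$.

Complexify, and put $z=c+i\omega$ with $\omega\in\R$, and $G=A-B^s+z$. Sectoriality gives $\|z(A+z)^{-1}\|=O(1)$ and $\|B^s(A+z)^{-1}\|=O(|z|^{\alpha-1})$ for large $c$. Hence $G$ is invertible for large $c$. As $c\to\infty$, $zG^{-1}$ tends to the identity uniformly on compact subsets of $X$, and uniformly in $s$ and $\omega$. Thus $zG^{-1}P_s\to P_s$ in norm, uniformly in $s$ and $\omega$. Now
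$$A-B^s+c(1-2P_s)+i\omega=G\Big(1-\frac{2c}{z}\,zG^{-1}P_s\Big).$$
We have $|2c/z|\le2$ and $|z-2c|=|z|$. So $1-\frac{2c}zP_s$ has the uniformly bounded inverse $1-P_s+\frac{z}{z-2c}P_s$. For large $c$, the displayed operator is therefore invertible for all $s$ and $\omega$.
\end{proof}

\end{document}
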